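\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Optimal heat kernel upper bounds]{Optimal heat kernel upper bounds under nonnegative Bakry-\'Emery Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35K08; Secondary 53C21, 58J35.}
\keywords{Bakry-\'Emery Ricci curvature, heat kernel, Gaussian isoperimetry, finite propagation speed, Liouville theorem, Feller property.}

\begin{abstract}
On a complete smooth metric measure space with $\Ric_f\geq0$, we show that the $f$-heat kernel, multiplied by the geometric mean of the weighted volumes of $B_x(\sqrt t)$ and $B_y(\sqrt t)$, is at most $e(1+D)^{-1}\exp(-D^2/4+2D)$, where $D=d(x,y)/\sqrt t$. With a single volume the bound is $C(1+D)^{-1}e^{D}$. Neither bound depends on $f$ or on the dimension, and both are optimal up to absolute constants for every $D$ in every dimension $n\geq2$. As applications, we extend the $L^1_f$-Liouville theorem and the $L^1_f$-uniqueness property from potentials of quadratic growth to a sharp integral growth condition.
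\end{abstract}
\maketitle

\section{Introduction and main results}

In this paper we determine the optimal form of the Li-Yau upper bound on spaces with nonnegative Bakry-\'Emery Ricci curvature. Let $(M,g)$ be a complete connected $n$-dimensional Riemannian manifold, let $f\in C^\infty(M)$, and put $d\mu=e^{-f}dv$. The Bakry-\'Emery Ricci curvature and the $f$-Laplacian of the smooth metric measure space $(M,g,e^{-f}dv)$ are
\[
\Ric_f=\Ric+\nabla^2f,\qquad \Delta_f=\Delta-\nabla f\cdot\nabla .
\]
We write $P_t=e^{t\Delta_f}$, and $H(x,y,t)$ for the $f$-heat kernel, which is the kernel of $P_t$ with respect to $\mu$. Norms and inner products of functions refer to $\mu$. We abbreviate
\[
V_x(r)=\mu(B_x(r)),\qquad D=d(x,y)/\sqrt t .
\]

For constant $f$ and $\Ric\geq0$, Li and Yau \cite{LY} proved that
\begin{equation}\label{old}
H(x,y,t)\leq\frac{C}{V_x(\sqrt t)^{1/2}V_y(\sqrt t)^{1/2}}\exp\left(-\frac{D^2}{4+\epsilon}\right)
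\end{equation}
with $C=C(n,\epsilon)$. X.-D. Li \cite{XDLi} treated the finite dimensional Bakry-\'Emery tensor. Assuming $\Ric_f\geq0$, J.-Y. Wu and P. Wu \cite[Theorem 1.1]{WuWu1} proved \eqref{old} for $x,y\in B_o(R/2)$ and $t<R^2/4$, with $C=c_1(n,\epsilon)e^{c_2(n)A(R)}$ and $A(R)=\sup_{B_o(3R)}|f|$. They also gave a version containing only $V_x(\sqrt t)$, and allowed negative curvature bounds in \cite{WuWu2}. By another route, Gong and Wang \cite{GW} combined the Harnack inequality of F.-Y. Wang \cite{Wang} with the method of Grigor'yan \cite{Gr}. Their argument gives \eqref{old} with $C=C(\epsilon)$; see Tamanini \cite[Theorem 4.1]{Ta}, where it is extended to $\mathrm{RCD}(K,\infty)$ spaces. This is the best general estimate known to us. Estimates specific to Ricci shrinkers were recently obtained by B. Wang and J. Wang \cite{WaWa}.

Sikora \cite{Si} and Coulhon and Sikora \cite{CS} showed how to trade the $\epsilon$ in \eqref{old} for a power of $1+D$. That requires polynomial on-diagonal bounds or volume doubling, and $\Ric_f\geq0$ provides neither uniformly. Our main theorem removes $\epsilon$, $n$ and $A(R)$ simultaneously.

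\begin{theorem}\label{Main1}
Let $(M,g,e^{-f}dv)$ be a complete smooth metric measure space with $\Ric_f\geq0$. Then for all $x,y\in M$ and $t>0$,
\begin{equation}\label{two}
H(x,y,t)\leq\frac{e}{V_x(\sqrt t)^{1/2}V_y(\sqrt t)^{1/2}}\cdot\frac1{1+D}\exp\left(-\frac{D^2}4+2D\right).
\end{equation}
Moreover, there is an absolute constant $C$ such that
\begin{equation}\label{one}
H(x,y,t)\leq\frac{C}{V_x(\sqrt t)}\cdot\frac{e^{D}}{1+D}.
\end{equation}
\end{theorem}

The radius of the balls may also be chosen independently of the time.

\begin{theorem}\label{Main2}
Let $(M,g,e^{-f}dv)$ be a complete smooth metric measure space with $\Ric_f\geq0$. Then for all $x,y\in M$ and $r,t>0$,
\[
H(x,y,t)\leq\frac1{V_x(r)^{1/2}V_y(r)^{1/2}}\exp\left(-\frac{I(d(x,y),r)}{4t}\right),
\]
where
\[
I(d,r)=\begin{cases}-4r^2,&d\leq2r,\\ \frac12(d-2r)^2-4r^2,&2r\leq d\leq6r,\\ (d-4r)^2,&d\geq6r.\end{cases}
\]
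\end{theorem}

These estimates are optimal already on Euclidean space, where $\Ric_f\geq0$ means that $f$ is convex. Let $Q_n(d,r,t)$ be the supremum of $H(x,y,t)V_x(r)^{1/2}V_y(r)^{1/2}$ over all smooth convex $f$ on $\R^n$ and all $x,y$ with $|x-y|=d$.

\begin{theorem}\label{Main3}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item[(a)] For $n\geq2$ and $D\geq0$, $\ Q_n(D,1,1)\geq c(1+D)^{-1}\exp(-D^2/4+2D)$.
\item[(b)] For $n\geq2$, $d\geq0$ and $r>0$, $\ \lim_{t\to0}4t\log Q_n(d,r,t)=-I(d,r)$.
\item[(c)] For $n\geq1$ and $D\geq0$, there are a smooth convex $f$ on $\R^n$ and points with $|x-y|=D$ such that $H(x,y,1)V_x(1)\geq c(1+D)^{-1}e^D$.
\end{enumerate}
\end{theorem}

Thus only the absolute constants in Theorem \ref{Main1} can be improved. In particular, no power of $1+D$ can replace $e^{2D}$, even in dimension two. In Theorem \ref{Main2} we claim optimality for the exponent only. Maximizing $(1+D)^{-1}\exp\big(2D-\frac{\epsilon D^2}{4(4+\epsilon)}\big)$ over $D$ gives

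\begin{corollary}
For $0<\epsilon\leq1$ and $n\geq2$, the least $C$ for which \eqref{old} holds on all $n$-dimensional spaces with $\Ric_f\geq0$ lies between two positive absolute multiples of $\epsilon\,e^{16/\epsilon}$.
\end{corollary}

\begin{remark}
By Theorem \ref{Main3}(c), Gaussian decay with a single volume requires a constant depending on $f$. For $x,y\in B_o(R/4)$ and $t<R^2/4$, \eqref{two} and the volume comparison \cite[Lemma 2.2]{WuWu1} give
\[
H(x,y,t)\leq\frac{e^{1+2A(R)}}{V_x(\sqrt t)}(1+D)^{\frac n2-1}\exp\left(-\frac{D^2}4+2D\right).
\]
So \eqref{two} contains both estimates of \cite[Theorem 1.1]{WuWu1}.
\end{remark}

We turn to applications. Extending work of P. Li \cite{Li}, Wu and Wu \cite{WuWu1} deduced from their estimate an $L^1_f$-Liouville theorem and an $L^1_f$-uniqueness theorem when $|f|$ grows at most quadratically; see \cite{XDLi,QW} for other criteria. We identify exactly when these properties hold. The space is called \emph{Feller} if $P_t\phi$ tends to zero at infinity for all $\phi\in C_0^\infty(M)$ and $t>0$. Subsolutions are taken to be continuous, and differential inequalities are understood in the sense of distributions.

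\begin{theorem}\label{Main4}
Let $(M,g,e^{-f}dv)$ be a complete noncompact smooth metric measure space with $\Ric_f\geq0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The space is Feller.
\item[(ii)] Every nonnegative $f$-subharmonic function in $L^1_f=L^1(\mu)$ is constant.
\item[(iii)] If $u\geq0$ satisfies $(\partial_t-\Delta_f)u\leq0$ on $M\times(0,\infty)$, $\int_0^T\|u(\cdot,t)\|_1dt<\infty$ for all $T$, and $\lim_{t\to0}\|u(\cdot,t)\|_1=0$, then $u\equiv0$.
\end{enumerate}
They hold whenever $f(x)\leq G(d(o,x))$ for some $o\in M$ and some positive nondecreasing function $G$ with
\begin{equation}\label{growth}
\int_1^\infty\frac{r\,dr}{G(r)}=\infty .
\end{equation}
\end{theorem}

For instance, $f$ may grow like $r^2\log r$, and no lower bound on $f$ is assumed. The following extension of an example in \cite{WuWu1} shows that \eqref{growth} is sharp.

\begin{example}
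Let $f$ be any positive, even, smooth convex function on $\R$ with $\int_1^\infty r\,dr/f(r)<\infty$. Then $u(x)=\int_0^xe^{f(s)}ds$ is $f$-harmonic and nonconstant. For large $s$, convexity gives
\[
e^{f(s)}\int_s^\infty e^{-f}dx\leq\frac1{f'(s)}\leq\frac s{f(s)-f(0)} .
\]
Hence $|u|\in L^1_f$ by Fubini's theorem, and (ii) fails.
\end{example}

The paper is arranged as follows. Section \ref{sec2} collects the semigroup inequalities that we need. In Section \ref{sec3} we prove \eqref{two} and Theorem \ref{Main2} by combining Gaussian isoperimetry with the wave equation. In Section \ref{sec4} we prove \eqref{one}. Section \ref{sec5} contains the examples for Theorem \ref{Main3}, and Section \ref{sec6} the proof of Theorem \ref{Main4}.

\section{Harnack, isoperimetric and wave inequalities}\label{sec2}

From now on $\Ric_f\geq0$. Let $\Phi$ be the standard normal distribution function, and let $E_\rho$ be the open $\rho$-neighborhood of a set $E$. We recall that $P_t1=1$ and that $|\nabla P_t\phi|\leq P_t|\nabla\phi|$ for $\phi\in C_0^\infty(M)$; see \cite{BGL1}.

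In the next lemma, (a) is due to Wang \cite{Wang}, (b) and (c) to Bakry and Ledoux \cite{BL}, and (d) to Bakry, Gentil and Ledoux. They appear in this form in \cite{BGL2}, as (5), Corollary 2.2, (18) and Theorem 3.2 of the arXiv version.

\begin{lemma}\label{known}
Let $t,\rho>0$, let $x,z\in M$, and let $E\subset M$ be a Borel set.
\begin{enumerate}
\item[(a)] If $v\geq0$, $1<p<\infty$ and $1/p+1/q=1$, then
\[
(P_tv(x))^p\leq P_t(v^p)(z)\exp\left(\frac{q\,d^2(x,z)}{4t}\right).
\]
\item[(b)] If $E$ and $M\setminus E$ have positive measure, then $\sqrt{2t}\,\Phi^{-1}(P_t\mathbf 1_E)$ is $1$-Lipschitz.
\item[(c)] $P_t\mathbf 1_{E_\rho}\geq\Phi\big(\Phi^{-1}(P_t\mathbf 1_E)+\rho/\sqrt{2t}\big)$.
\item[(d)] If $d(x,z)\leq\rho$, then $P_t\mathbf 1_E(x)\leq P_t\mathbf 1_{E_\rho}(z)$.
\end{enumerate}
\end{lemma}

Averaging (a) gives two integral bounds for the kernel.

\begin{lemma}
Let $B\subset B_y(R)$ have positive measure, let $s>0$, and let $p,q$ be as above. Then
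\begin{align}
\int_M\frac{H(y,\cdot,s)^2}{P_s\mathbf 1_B}\,d\mu&\leq\mu(B)^{-1}\exp\left(\frac{R^2}{2s}\right),\label{L2}\\
\|H(y,\cdot,s)\|_p&\leq\mu(B)^{-1/q}\exp\left(\frac{(p-1)R^2}{4s}\right).\label{Lp}
\end{align}
\end{lemma}

\begin{proof}
Exchange $p$ and $q$ in Lemma \ref{known}(a) and integrate over $z\in B$. By the symmetry of $P_s$, for all $v\geq0$,
\[
\mu(B)\left(\int_MH(y,\cdot,s)v\,d\mu\right)^q\leq e^{pR^2/(4s)}\int_Mv^q\,P_s\mathbf 1_B\,d\mu .
\]
Both claims follow by duality, taking $p=2$ for \eqref{L2} and using $P_s\mathbf 1_B\leq1$ for \eqref{Lp}.
\end{proof}

The following lemma takes the place of Davies' integral estimate. It rests on the wave equation method of Cheeger, Gromov and Taylor \cite{CGT}, which was also used in \cite{Si}.

\begin{lemma}\label{wave}
Let $\psi:M\to\R$ be $1$-Lipschitz, and let $a,b:\R\to[0,1]$ be continuous, with $a$ nonincreasing and $a(+\infty)=0$. Let $\tau\geq0$, and let $Z$ be a centered normal random variable of variance $2\tau$. Then
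\[
\|a(\psi)P_\tau\,b(\psi)\|_{2\to2}\leq\E\Big[\sup_{\xi\in\R}a(\xi-|Z|)\,b(\xi)\Big].
\]
\end{lemma}

\begin{proof}
The operator $W_s=\cos(s\sqrt{-\Delta_f})$ is a contraction of $L^2(\mu)$. It has finite propagation speed: $\mathbf 1_EW_s\mathbf 1_F=0$ if $d(E,F)>|s|$ (see \cite{CGT,CS}). Hence for $\lambda\in\R$,
\[
\int_{\{\psi<\lambda\}}|W_sv|^2d\mu\leq\int_{\{\psi<\lambda+|s|\}}v^2d\mu .
\]
Integrating against the measure $-d(a^2)(\lambda)$ gives $\|a(\psi)W_sv\|_2\leq\|a(\psi-|s|)v\|_2$. Now replace $v$ by $b(\psi)v$ and use $P_\tau=\E[W_Z]$.
\end{proof}

\section{Optimal Gaussian upper bounds}\label{sec3}

Both \eqref{two} and Theorem \ref{Main2} come from one inequality with a free parameter.

\begin{proposition}\label{master}
Let $x,y\in M$, $r>0$, $0<\sigma\leq t$ and $\ell=(d(x,y)-2r)_+$. Then
\[
H(x,y,t)V_x(r)^{1/2}V_y(r)^{1/2}\leq2\,e^{r^2/\sigma}\,\Phi\left(-\frac{\ell}{\sqrt{2(t+\sigma)}}\right).
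\]
\end{proposition}

\begin{proof}
Put $\tau=t-\sigma$, $h_x=H(x,\cdot,\sigma/2)$ and $m_x=P_{\sigma/2}\mathbf 1_{B_x(r)}$, and define $h_y,m_y$ in the same way. We have $H(x,y,t)=\langle h_x,P_\tau h_y\rangle$, and $\|h_x/\sqrt{m_x}\|_2^2\leq e^{r^2/\sigma}/V_x(r)$ by \eqref{L2}. Therefore
\begin{equation}\label{factor}
H(x,y,t)V_x(r)^{1/2}V_y(r)^{1/2}\leq e^{r^2/\sigma}\,\|\sqrt{m_x}\,P_\tau\sqrt{m_y}\,\|_{2\to2}.
\end{equation}
The norm is at most $1$, which settles the case $\ell=0$.

Let $\ell>0$. By Lemma \ref{known}(b), $\psi=-\sqrt\sigma\,\Phi^{-1}(m_x)$ is $1$-Lipschitz. The ball $B_y(r)$ is disjoint from the $\ell$-neighborhood of $B_x(r)$, so Lemma \ref{known}(c) gives $m_y\leq1-\Phi((\ell-\psi)/\sqrt\sigma)$. Thus $\sqrt{m_x}=a(\psi)$ and $\sqrt{m_y}\leq b(\psi)$, where
\[
a(\xi)^2=\Phi\left(-\frac\xi{\sqrt\sigma}\right),\qquad b(\xi)^2=\Phi\left(\frac{\xi-\ell}{\sqrt\sigma}\right).
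\]
Since $\Phi$ is log-concave, $a(\xi-s)b(\xi)\leq\Phi\big(\frac{s-\ell}{2\sqrt\sigma}\big)$ for all $\xi$ and $s$. By Lemma \ref{wave}, the norm in \eqref{factor} is at most
\[
\E\,\Phi\left(\frac{|Z|-\ell}{2\sqrt\sigma}\right)\leq2\,\E\,\Phi\left(\frac{Z-\ell}{2\sqrt\sigma}\right)=2\,\Phi\left(-\frac\ell{\sqrt{2\tau+4\sigma}}\right).
\]
Finally, $2\tau+4\sigma=2(t+\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2} and of \eqref{two}]
Write $d=d(x,y)$ and $\xi=\ell/\sqrt{2(t+\sigma)}$. We use the standard bound $2\Phi(-\xi)\leq\min\{1,1/\xi\}e^{-\xi^2/2}$.

If $d\leq6r$, take $\sigma=t$. Then $r^2/\sigma-\xi^2/2=-I(d,r)/(4t)$.

If $d\geq6r$, take $\sigma=2rt/(d-4r)\leq t$. Then
\[
\xi^2=\frac{(d-2r)(d-4r)}{2t}\geq\frac{d^2}{9t},\qquad\frac{r^2}\sigma-\frac{\xi^2}2=-\frac{(d-4r)^2}{4t},
\]
and so
\begin{equation}\label{far}
H(x,y,t)V_x(r)^{1/2}V_y(r)^{1/2}\leq\min\Big\{1,\frac3D\Big\}\exp\left(-\frac{(d-4r)^2}{4t}\right).
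\end{equation}
This proves Theorem \ref{Main2}.

Now let $r=\sqrt t$. For $D\geq6$, \eqref{far} implies \eqref{two}. For $D\leq6$, Theorem \ref{Main2} bounds the left side of \eqref{far} by $e$. This implies \eqref{two}, because $2D-D^2/4\geq\log(1+D)$ on $[0,6]$.
\end{proof}

\section{The upper bound with a single volume}\label{sec4}

H\"older's inequality and \eqref{Lp} already give $H(x,y,t)V_x(\sqrt t)\leq e^{1+D}$. To gain the factor $1+D$, we first show that a large value of $H$ persists for some time. We then show that Wang's inequality cannot be nearly sharp on the whole ball for that long.

The first lemma does not use curvature. It is a diffusion analogue of the near log-convexity studied by Sa\u{g}lam \cite{Sa}. Its proof is a computation along an entropic interpolation, of the kind found in \cite{CT}.

\begin{lemma}\label{convex}
Let $v_1,v_2\in L^2(\mu)$ be nonnegative and nonzero, and let $m(T)=\langle P_Tv_1,v_2\rangle$. For all $T,\theta>0$,
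\[
\log\frac{m(\theta T)}{m(T)}\geq\frac{\theta^2-1}{2\theta}\cdot\frac{Tm'(T)}{m(T)}-\frac{(\theta-1)^2}{2\theta}\log\frac{\|v_1\|_2\|v_2\|_2}{m(T)} .
\]
\end{lemma}

\begin{proof}
Exhaust $M$ by smooth compact connected domains. By monotone convergence of forms and completeness, their Neumann $f$-Laplacians converge to $\Delta_f$ in the strong resolvent sense, so the corresponding $m$ and $m'$ converge. Both sides are also continuous in $v_1,v_2\in L^2$. We may therefore work with the Neumann semigroup of one such domain, and assume that $v_1,v_2$ are smooth, positive, and constant near the boundary. No boundary terms then arise below.

For $0\leq s\leq T$ put
\[
u=P_sv_1,\quad v=P_{T-s}v_2,\quad U=P_{\theta s}v_1,\quad d\nu_s=\frac{uv\,d\mu}{m(T)},
\]
and let $X=\nabla\log u$, $Y=\nabla\log v$. Each $\nu_s$ is a probability measure. For smooth $\phi$,
\[
\frac d{ds}\int\phi\,d\nu_s=\int\big(\partial_s\phi+\langle\nabla\phi,Y-X\rangle\big)d\nu_s .
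\]
For $\phi=\log U$ we have $\partial_s\phi=\theta(\Delta_f\phi+|\nabla\phi|^2)$. Integrating by parts,
\begin{align*}
\frac d{ds}\int\log U\,d\nu_s&=\int\big(\theta|\nabla\phi|^2+\langle\nabla\phi,(1-\theta)Y-(1+\theta)X\rangle\big)d\nu_s\\
&\geq-\frac1{4\theta}\int|(1-\theta)Y-(1+\theta)X|^2d\nu_s .
\end{align*}
In the same way, $\frac d{ds}\int\log u\,d\nu_s=-\int|X|^2d\nu_s$ and $\frac d{ds}\int\log v\,d\nu_s=\int|Y|^2d\nu_s$. Also $\int\langle X,Y\rangle d\nu_s=-m'(T)/m(T)$. Since $U=u$ at $s=0$, Jensen's inequality at $s=T$ gives
\[
\log\frac{m(\theta T)}{m(T)}\geq\int\log\frac Uu\,d\nu_T\geq\frac{\theta^2-1}{2\theta}\cdot\frac{Tm'(T)}{m(T)}-\frac{(\theta-1)^2}{4\theta}S,
\]
where $S=\int_0^T\!\int(|X|^2+|Y|^2)d\nu_s\,ds$. By Jensen's inequality again,
\[
S=\int\log\frac uv\,d\nu_0+\int\log\frac vu\,d\nu_T\leq\log\frac{\|v_1\|_2^2}{m(T)}+\log\frac{\|v_2\|_2^2}{m(T)} .\qedhere
\]
\end{proof}

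\begin{lemma}\label{gain}
Let $q\geq2$ and $1/p+1/q=1$. Let $J$ be a closed interval of length $1/(2q)$ containing $1/2$. Suppose that $0\leq v\in C_0^\infty(M)$ and that $P_\tau v(x)\geq2\kappa>0$ for all $\tau\in J$. Then
\[
\kappa^p\,V_x(1)\leq\frac{40}q\,e^{q/2+1}\|v\|_p^p .
\]
\end{lemma}

\begin{proof}
Note that $J\subset[1/4,3/4]$ and that $q/(4\tau)\leq q/2+1$ on $J$. Define $U_\tau=(P_\tau v-\kappa)_+$ and
\[
w_\tau(z)=\sup_{\xi\in M}U_\tau(\xi)^p\exp\left(-\frac{q\,d^2(\xi,z)}{4\tau}\right).
\]
Since $P_\tau v$ and $\partial_\tau P_\tau v$ are bounded, the supremum is attained and $w$ is bounded and Lipschitz on $M\times J$. By Lemma \ref{known}(a), $w_\tau\leq P_\tau(v^p)$, so $\|w_\tau\|_1\leq\|v\|_p^p$.

\emph{Step 1.} We show that $w$ is a subsolution. Let $h>0$, $\xi,z\in M$ and $\rho=d(\xi,z)$. Choose $\zeta$ on a minimal geodesic from $\xi$ to $z$ with
\[
\rho_1:=d(\xi,\zeta)=\frac{\rho h}{\tau+h},\qquad\rho_2:=d(\zeta,z)=\frac{\rho\tau}{\tau+h}.
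\]
For every $\alpha>0$, the points within distance $\rho_2$ of a point of $\{U_\tau^p>\alpha\}$ lie in $\{e^{q\rho_2^2/(4\tau)}w_\tau>\alpha\}$. We use $U_{\tau+h}\leq P_hU_\tau$, then Lemma \ref{known}(a), and then Lemma \ref{known}(d) integrated in $\alpha$. This gives
\[
U_{\tau+h}(\xi)^p\leq e^{\frac{q\rho_1^2}{4h}}P_h(U_\tau^p)(\zeta)\leq e^{\frac{q\rho_1^2}{4h}+\frac{q\rho_2^2}{4\tau}}P_hw_\tau(z)=e^{\frac{q\rho^2}{4(\tau+h)}}P_hw_\tau(z).
\]
Hence $w_{\tau+h}\leq P_hw_\tau$. Pairing with a nonnegative test function and letting $h\to0$, we get $(\partial_\tau-\Delta_f)w\leq0$ weakly.

\emph{Step 2.} Put $\lambda=\kappa^pe^{-q/2-1}$, and define $\Lambda$ by $\Lambda(0)=0$ and $\Lambda'(w)=(1-\lambda/w)_+$. Then $0\leq\Lambda(w)\leq w$. Testing the inequality of Step 1 with $\eta^2\Lambda'(w)$, where $0\leq\eta\leq1$ is a spatial cut-off function, we obtain
\[
\lambda\int_J\int_{\{w>\lambda\}}\eta^2|\nabla\log w|^2d\mu\,d\tau\leq\|v\|_p^p+2\int_J\int_{\{w>\lambda\}}\eta|\nabla\eta||\nabla w|\,d\mu\,d\tau .
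\]
The last term is at most half of the left side plus $\frac2\lambda\int_J\int|\nabla\eta|^2w^2d\mu\,d\tau$. Letting $\eta\to1$ with $\|\nabla\eta\|_\infty\to0$ gives
\begin{equation}\label{diss}
\int_J\int_{\{w>\lambda\}}|\nabla\log w|^2d\mu\,d\tau\leq\frac2\lambda\|v\|_p^p .
\end{equation}

\emph{Step 3.} Let $B=B_x(1)$. Taking $\xi=x$ shows that $w>\lambda$ on $B\times J$. Let $S_\tau$ be the $\frac12$-neighborhood of $\{P_\tau v>\kappa\}$. By Lemma \ref{known}(a), $P_\tau(v^p)\geq\kappa^pe^{-q/4}\geq\lambda q/4$ on $S_\tau$. Hence
\[
\mu(S_\tau)\leq\frac4{q\lambda}\|v\|_p^p .
\]
If $z\in B\setminus S_\tau$, a maximizing point $\xi$ has $U_\tau(\xi)>0$, so $d(\xi,z)\geq1/2$. Moving $z$ toward $\xi$ along a minimal geodesic shows that
\[
|\nabla\log w_\tau|(z)\geq\frac{q\,d(\xi,z)}{2\tau}\geq\frac q3
\]
whenever $w_\tau$ is differentiable at $z$. By \eqref{diss},
\[
\frac1{|J|}\int_J\mu(B\setminus S_\tau)\,d\tau\leq2q\cdot\frac9{q^2}\cdot\frac2\lambda\|v\|_p^p=\frac{36}{q\lambda}\|v\|_p^p .
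\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of \eqref{one}]
After rescaling $g$ and adding a constant to $f$, we may assume that $t=1$ and $V_x(1)=1$. Let $H_1=H(x,y,1)$. Since $e^D\geq1+D$, we may also assume that $H_1\geq1$. Put
\[
R=1+D,\qquad p=1+1/R,\qquad q=1+R .
\]
We use \eqref{Lp} with $B=B_x(1)\subset B_x(R)\cap B_y(R)$. It shows that $v_1=H(x,\cdot,1/4)$ and $v_2=H(y,\cdot,1/4)$ have $L^2$-norms at most $e^{R^2}$, and that $\|H(y,\cdot,1/2)\|_p^p\leq e^{q/2}$.

Apply Lemma \ref{convex} with $T=1/2$ and $\theta=2\tau$, so that $m(\tau)=H(x,y,\tau+1/2)$. Let $J$ be the interval of length $1/(2q)$ with endpoint $1/2$ on which the term containing $m'$ is nonnegative. On $J$ we have $(\theta-1)^2/(2\theta)\leq q^{-2}$, so
\[
H(x,y,\tau+1/2)\geq e^{-2R^2/q^2}H_1>H_1/8\qquad(\tau\in J).
\]
By Dini's theorem there is a cut-off function $0\leq\eta\leq1$ such that $v=\eta H(y,\cdot,1/2)$ satisfies $P_\tau v(x)\geq H_1/8$ on $J$. Lemma \ref{gain} now gives
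\[
(H_1/16)^p\leq40e\cdot e^q/q .
\]
Since $q/p=R$ and $q^{-1/p}=q^{1/q}/q\leq2/q$, we conclude that $H_1\leq Ce^D/(1+D)$. This completes the proof of Theorem \ref{Main1}.
\end{proof}

\section{Sharpness of the upper bounds}\label{sec5}

It suffices to prove each lower bound of Theorem \ref{Main3} in the lowest dimension. Indeed, take the product with $\R$ carrying the centered Gaussian probability measure of variance $1/L$, and consider the points $(x,0)$ and $(y,0)$. The heat kernel is multiplied by $(1-e^{-2Lt})^{-1/2}$, and the volumes of balls converge to the original ones as $L\to\infty$.

\begin{proof}[Proof of Theorem \ref{Main3}(c)]
For the steady Gaussian soliton $f(w)=kw$ on $\R$ (compare \cite{WuWu1}),
\begin{equation}\label{steady}
H(0,d,t)V_0(r)=\frac{\sinh(kr)}{k\sqrt{\pi t}}\exp\left(-\frac{(d-kt)^2}{4t}\right).
\end{equation}
Take $t=r=1$, $d=D$ and $k=D+2$.
\end{proof}

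For (a) and (b) we construct a convex potential on $\R^2$ whose gradient flow carries $x$, almost instantly, along a circular arc around a point $z$ just inside $B_x(r)$. The point $x$ can travel a distance close to $2r$ in this way, while the ball retains the mass near $z$. Convex functions with turning gradient lines go back to Baillon \cite{Bai}.

Write $\bar w=(-w_1,w_2)$ for $w\in\R^2$. Fix parameters
\[
a,\rho>0,\qquad0\leq\alpha\leq\frac\pi2<\beta<\pi,\qquad b_0:=a+\rho\cos\beta>0,
\]
and an integer $m\geq3$. Let $z=(a,0)$, $\delta=(\beta-\alpha)/m$, $\theta_j=\alpha+j\delta$, and
\[
x_j=z+\rho(\cos\delta)^j(\cos\theta_j,\sin\theta_j),\qquad0\leq j\leq m .
\]
Put $x=x_0$, $y=\bar x$ and $x_m=(b,h)$. Then $0<b<a$ and $h>0$, and $(b,h)\to(b_0,\rho\sin\beta)$ as $m\to\infty$. All $x_j$ lie in the half-plane $\{w_1\geq b_0\}$.

Choose a smooth even convex function $\omega$ with $\omega(s)=|s|$ for $|s|\geq b_0$, and define
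\[
l_j(w)=(\omega(w_1)-a)\sin\theta_j-w_2\cos\theta_j,\qquad\Omega=\{l_j<0\text{ for }1\leq j\leq m\}.
\]
Each $l_j$ is convex, and affine on $\{w_1\geq b_0\}$. For $j\geq1$, the point $x_j$ is reached from $x_{j-1}$ by moving in the direction $-\nabla l_j$ until $l_j=0$. Also $l_i(x_j)\leq0$ for $i\leq j$. The set $\Omega$ is open, convex and symmetric under $w\mapsto\bar w$. It contains $(-a,a)\times\{0\}$, and hence also $\{b\}\times[0,h)$.

\begin{lemma}\label{turn}
Let $f_0$ be a smooth convex function of $w_2$, and let $0<s<t/2$. Let $\gamma_0$ solve $\dot\gamma_0=-\nabla f_0(\gamma_0)$ with $\gamma_0(0)=(b,h)$, and suppose that $\gamma_0([0,s])\subset\overline\Omega$. Then there is a smooth convex function $f$, even in $w_1$ and equal to $f_0$ on $\Omega$, whose heat kernel satisfies
\[
H(x,y,t)\geq\frac14\inf\left\{H^\Omega_{f_0}(w,\overline{w'},t-2s):\ w,w'\in B_{\gamma_0(s)}(4\sqrt s)\right\}.
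\]
Here $H^\Omega_{f_0}$ is the Dirichlet $f_0$-heat kernel of $\Omega$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and convex, with $\chi=0$ on $(-\infty,0]$ and $\chi'>0$ on $(0,\infty)$. For large $N$ put
\[
f=f_0+\sum_{j=1}^mN_j\,\chi(l_j),\qquad N_j=N^{m+1-j},
\]
and let $\gamma$ solve $\dot\gamma=-\nabla f(\gamma)$ with $\gamma(0)=x$. By convexity, every $C^1$ curve $\zeta$ satisfies
\begin{equation}\label{contract}
|\gamma-\zeta|'\leq|\dot\zeta+\nabla f(\zeta)|\quad\text{almost everywhere}.
\end{equation}
Let $\zeta_j$ be the flow line of $-N_j\nabla\chi(l_j)$ starting at $x_{j-1}$, run for time $\sqrt N/N_j$. It stays on the segment $[x_{j-1},x_j]$, and its endpoint tends to $x_j$ as $N\to\infty$. On this segment $\nabla\chi(l_i)=0$ for $i<j$. Hence $|\dot\zeta_j+\nabla f(\zeta_j)|\leq CN_j/N$, with $C$ independent of $N$.

Applying \eqref{contract} to $\zeta_1,\dots,\zeta_m$ in turn, we find that $\gamma(s_N)\to x_m$, where $s_N=\sum_j\sqrt N/N_j\to0$. Since $\nabla f=\nabla f_0$ on $\overline\Omega$, a last application to $\gamma_0$ gives $\gamma(s)\to\gamma_0(s)$. Fix $N$ with $|\gamma(s)-\gamma_0(s)|<\sqrt s$.

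Let $X$ be the diffusion generated by $\Delta_f$ and started at $x$. It\^o's formula and convexity give $\E|X_s-\gamma(s)|^2\leq4s$. By Chebyshev's inequality, $H(x,\cdot,s)\,d\mu$ gives mass at least $1/2$ to $B_{\gamma_0(s)}(4\sqrt s)$. The same is true for $y$ and the reflected ball. The lemma follows from the semigroup property and $H\geq H^\Omega_{f_0}$.
\end{proof}

Below we use the fact that a Dirichlet heat kernel equals the free kernel times the probability that the corresponding bridge stays in the domain.

\begin{proof}[Proof of Theorem \ref{Main3}(a)]
For $D\leq6$ take $f=0$. For $D>6$ let $\rho=1-1/D$, $a=D/2-\rho$ and $\alpha=0$, so that $|x-y|=D$. Choose $\beta$ close to $\pi$ and $m$ large, so that $b\leq a-\rho+1/D$. Then
\[
b\leq\frac D2-2+\frac3D,\qquad b\leq a-\frac23 .
\]
Choose $0<\epsilon<1/D$ such that $\Omega$ contains the rectangle $(-a+\frac16,a-\frac16)\times(-2\epsilon,2\epsilon)$. Apply Lemma \ref{turn} with
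\[
t=1,\qquad s=\frac{\epsilon^2}{64},\qquad f_0=\frac L2w_2^2+\frac12\log\frac{2\pi}L .
\]
Here $\gamma_0(s)=(b,he^{-Ls})$. For large $L$, the ball in the lemma therefore lies in $\{|w_1-b|<\epsilon,\ |w_2|<\epsilon\}$. We bound $H^\Omega_{f_0}$ below by the Dirichlet kernel of the rectangle at time $\tau=1-2s$, which is a product of two factors.

In the first variable, both points are at distance at least $1/3$ from the ends of the interval. The Brownian bridge stays inside with probability at least an absolute constant. So this factor is at least
\[
c\exp\left(-\frac{(2b+2\epsilon)^2}{4(1-2s)}\right)\geq c'\exp\left(-\frac{(D-4)^2}4\right),
\]
with absolute constants $c,c'>0$.

The second factor tends to $1$ as $L\to\infty$, uniformly for $|w_2|,|w_2'|\leq\epsilon$. Indeed, the free kernel does so by Mehler's formula. The Ornstein-Uhlenbeck bridge is
\[
\frac{w_2\sinh L(\tau-u)+w_2'\sinh Lu}{\sinh L\tau}+Y_u-\frac{\sinh Lu}{\sinh L\tau}Y_\tau,\qquad0\leq u\leq\tau,
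\]
where $Y_u=\sqrt2\int_0^ue^{-L(u-v)}d\mathcal B_v$ and $\mathcal B$ is a Brownian motion. The first term is at most $\epsilon$ in absolute value. Integration by parts and the continuity of $\mathcal B$ show that $\sup_{u\leq1}|Y_u|\to0$ almost surely.

Finally, $B_x(1)\cap\Omega$ is open and contains $(a-1/D,a)\times\{0\}$. Hence $V_y(1)=V_x(1)\geq1/(2D)$ for large $L$. Multiplying these bounds proves (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}(b)]
The upper bound is Theorem \ref{Main2}. For $d=0$, the lower bound follows from \eqref{steady} with $k=2r/t$.

Let $d>0$, and take parameters with $\rho<r$ and $a+\rho\cos\alpha=d/2$. Apply Lemma \ref{turn} with $f_0=2hw_2/t$ and $s=\epsilon t$, where $0<\epsilon<1/2$. Then $\gamma_0(s)=(b,(1-2\epsilon)h)\in\Omega$ does not depend on $t$. With $\tau=(1-2\epsilon)t$,
\[
H^\Omega_{f_0}(w,w',\tau)=\exp\left(\frac{h(w_2+w_2')}t-\frac{h^2\tau}{t^2}\right)H^\Omega_0(w,w',\tau).
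\]
The segment from $\gamma_0(s)$ to its reflection lies in $\Omega$, so the relevant Brownian bridges stay in $\Omega$ with probability tending to $1$ as $t\to0$. Therefore
\[
\liminf_{t\to0}t\log H(x,y,t)\geq(1-2\epsilon)h^2-\frac{b^2}{1-2\epsilon}.
\]
The open set $B_x(r)\cap\Omega$ meets $\{w_2=0\}$, so $\liminf_{t\to0}t\log V_x(r)\geq0$. Letting $\epsilon\to0$ and then $m\to\infty$, we get
\[
\liminf_{t\to0}t\log Q_2(d,r,t)\geq\rho^2\sin^2\beta-(a+\rho\cos\beta)^2 .
\]
We now let $\rho\uparrow r$, with the following choices.
\begin{itemize}
\item If $d\leq2r$, take $a=r-\rho$ and $\cos\alpha=(d/2-a)/\rho$, and let $\beta\downarrow\pi/2$. The limit is $r^2$.
\item If $2r<d<6r$, take $\alpha=0$, $a=d/2-\rho$ and $\cos\beta=-a/(2\rho)$. The limit is $r^2-(d-2r)^2/8$.
\item If $d\geq6r$, take $\alpha=0$ and $a=d/2-\rho$, and let $\beta\uparrow\pi$. The limit is $-(d-4r)^2/4$.
\end{itemize}
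In each case the limit equals $-I(d,r)/4$.
\end{proof}

\section{$L^1_f$-Liouville theorem and $L^1_f$-uniqueness}\label{sec6}

We begin with a volume estimate that needs only an upper bound for $f$. In this section, constants may depend on $(M,g,f)$, $o$ and $G$.

\begin{lemma}\label{volume}
Suppose that $f\leq G(d(o,\cdot))$, where $G$ is nondecreasing and $G(r)\geq r^2$. For all large $R$ and all $y$ with $d(o,y)\leq R$,
\[
V_o(R)\leq e^{CR},\qquad V_y(R/16)\geq e^{-CG(2R)} .
\]
\end{lemma}

\begin{proof}
Write $d\mu=\mathcal A_f(s,\theta)\,ds\,d\theta$ in polar coordinates about a point. Along a minimal radial geodesic, let $F(s)=\frac1s\int_0^sf$. By the comparison theory of Wei and Wylie \cite{WW} (see also the proof of \cite[Lemma 2.1]{WuWu1}), both $\partial_s\log\mathcal A_f$ and $s^{1-n}\mathcal A_fe^{2F}$ are nonincreasing in $s$. The first fact, applied at $o$, gives $V_o(R)\leq e^{CR}$.

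If $d(o,y)\leq3$, then $B_y(R/16)\supset B_o(1)$ and we are done. Otherwise, consider a minimal geodesic from $y$ to a point of $B_o(1)$. Its length $L$ lies in $[2,R+1]$, and its last unit portion lies in $B_o(2)$. Put $\ell=L-1$, and apply the second variation formula with the test function equal to $s/\ell$ on $[0,\ell]$ and to $L-s$ on $[\ell,L]$. This gives $\int_0^\ell s^2\Ric(\partial_s,\partial_s)\,ds\leq C\ell^2$. Since $\Ric_f\geq0$,
\[
-C\ell^2\leq\int_0^\ell s^2f''ds=\ell^2f'(\ell)-2\ell f(\ell)+2\int_0^\ell f\,ds .
\]
Hence $F(L)\geq-CR$. We also have $F(L/32)\leq G(2R)$. The second monotonicity, applied at $y$, now gives
\[
\mathcal A_f(L/32,\theta)\geq32^{1-n}e^{-CR-2G(2R)}\mathcal A_f(L,\theta).
\]
Integrating over the pairs $(L,\theta)$ that represent points of $B_o(1)$, we obtain $V_y(R/16)\geq32^{-n}e^{-CR-2G(2R)}V_o(1)$.
\end{proof}

The proof below uses two familiar devices: chaining across annuli, as in Hsu's work on the Feller property \cite{Hsu}, and Laplacian cut-off functions \cite{Gu}, which we build from the heat flow as in \cite{AMS}.

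\begin{proof}[Proof of Theorem \ref{Main4}]
\emph{Step 1: \eqref{growth} implies (i).} Condition \eqref{growth} is equivalent to $\sum_i4^i/G(2^i)=\infty$. It is therefore preserved when $G$ is replaced by $\max\{G,r^2\}$, and we may use Lemma \ref{volume}.

Let $R$ be large and $d(o,y)=R$. Theorem \ref{Main2} with $r=R/16$ gives
\[
P_s\mathbf 1_{B_o(R/2)}(y)\leq\exp\left(CG(2R)-\frac{R^2}{64s}\right)\leq\frac1R\qquad\text{for }s\leq t(R):=\frac{cR^2}{G(2R)},
\]
if $c>0$ is small. By the strong Markov property at the hitting time of $\partial B_o(R)$, the bound $1/R$ also holds when $d(o,y)\geq R$. Thus $P_s\mathbf 1_{B_o(R/2)}\leq\mathbf 1_{B_o(R)}+1/R$ for $s\leq t(R)$. Iterating, for large $j$ we get
\[
P_t\mathbf 1_{B_o(2^j)}\leq\mathbf 1_{B_o(2^k)}+2^{-j}\qquad\text{whenever }t\leq\sum_{i=j+1}^kt(2^i).
\]
The series diverges, so $\limsup_{y\to\infty}P_t\mathbf 1_{B_o(2^j)}(y)\leq2^{-j}$ for every $t$. Letting $j\to\infty$ proves (i).

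\emph{Step 2: (i) implies (ii) and (iii).} Choose $\phi_k\in C_0^\infty(M)$ with $0\leq\phi_k\uparrow1$ and $|\nabla\phi_k|\leq1$, and put $h_k=\int_0^1P_t\phi_k\,dt$. Then
\[
|\nabla h_k|\leq1,\qquad|\Delta_fh_k|=|P_1\phi_k-\phi_k|\leq1,
\]
and $h_k\uparrow1$ locally uniformly. By (i), $h_k$ tends to zero at infinity. Let $\eta_k=\chi(h_k)$, where $\chi:[0,1]\to[0,1]$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. Then $\eta_k\in C_0^\infty(M)$, $|\Delta_f\eta_k|\leq C$, and $\eta_k=1$ on any given compact set for large $k$.

If $u$ is as in (ii), then $\int\eta_k\Delta_fu\,d\mu=\int u\,\Delta_f\eta_k\,d\mu\to0$, so $u$ is $f$-harmonic. The same applies to $(u-a)_+$ for every $a>0$. By the strong maximum principle, $u$ is constant.

If $u$ is as in (iii), then by dominated convergence
\[
\int_M\eta_ku(\cdot,T)\,d\mu\leq\int_0^T\!\!\int_Mu\,\Delta_f\eta_k\,d\mu\,dt\longrightarrow0 .
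\]
Hence $u\equiv0$.

\emph{Step 3: if (i) fails, so do (ii) and (iii).} There are $0\leq\phi\in C_0^\infty(M)$, $t_0>0$ and $y_k\to\infty$ with $\inf_kP_{t_0}\phi(y_k)>0$. Extend $H(\cdot,y_k,\cdot)$ by zero to $t\leq0$. These functions are bounded in $L^1_{\mathrm{loc}}(M\times\R)$ and solve the $f$-heat equation away from $(y_k,0)$. By interior regularity, a subsequence converges locally smoothly to a solution $u\geq0$. It vanishes for $t\leq0$, and it satisfies $\|u(\cdot,t)\|_1\leq1$ and $u(\cdot,t_0)\not\equiv0$.

The function $\int_0^tu(\cdot,s)\,ds$ violates (iii). The function $v=\int_0^\infty e^{-t}u(\cdot,t)\,dt$ is a nonzero nonnegative $L^1_f$ solution of $\Delta_fv=v$, and its smooth representative violates (ii).
\end{proof}

\end{document}
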